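# Phase coherence sets the anomalous conductance of an ultracold quantum wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractive Fermi gas flowing through a single-mode constriction can conduct several times better than the Landauer limit. This has been attributed to multichannel Andreev reflection from a static condensate and, separately, to Gaussian pair fluctuations. We derive one formula that contains both mechanisms and includes thermal fluctuations of a slow order parameter to all orders. In the limit of many Andreev channels we obtain the conductance in closed form, allowing interactions inside the wire. It equals the static value $G_A$ times a coherence factor that stays below one however many channels take part. For a noninteracting single-mode link we find the largest possible factor, which is at most $(\Delta/T)^4/128$. For two coupled Ginzburg–Landau condensates we prove that the pair conductance lies between $G_AC^2$ and $(8/\pi)G_AC^2$, where $C$ is the equilibrium coherence across the wire. This holds at any coupling and throughout the critical region.

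---

A ballistic wire between normal reservoirs carries one conductance quantum $1/h$ per open mode and spin state, both for electrons [1] and for neutral atoms [2]. Pairing opens a second route for the current: an atom reaching a paired region can be Andreev reflected as a hole and leave a pair behind [3]. In ultracold $^6$Li, the attraction responsible for pairing can be tuned continuously. Krinner *et al.* [4] found that it lifts the particle conductance $G_n$ of the lowest plateau to about $4/h$ and suppresses the spin conductance $G_s$, while the reservoirs are still normal.

Two explanations have been put forward [5]. Kanász-Nagy, Glazman, Esslinger and Demler [6] showed that a condensate in the constriction collects current, by Andreev reflection, from many channels that the wire would otherwise turn back. Their order parameter is static. Uchino and Ueda [7] and Liu, Zhai and Zhang [8] instead attributed the excess to uncondensed pairs with Gaussian fluctuations, the point-contact version of the Aslamazov–Larkin effect [9,10]. Neither approach covers the region between them, where pairs are abundant but their phase is disordered.

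Here we obtain a theory that covers this region and has both mechanisms as limits. Its small parameter is the inverse Andreev conductance. Reference [6] invoked the same parameter to argue that phase fluctuations are negligible. A large Andreev conductance does suppress quantum fluctuations, because it acts as friction, but friction leaves the thermal distribution unchanged. The phase difference across the wire is held only by the Josephson energy of one mode, which does not grow with the number of reflected channels. We show that the static result is therefore reduced by a factor that survives the many-channel limit, and we calculate this factor.

We consider two normal leads, each with many channels, joined by a narrow wire. We set $\hbar=k_B=1$ and quote conductances per spin state in units of $1/h$. The number-conserving Hamiltonian is

$$H=H_0-\sum_i\lambda_iP_i^\dagger P_i ,\tag{1}$$

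where $H_0$ describes free atoms and the $P_i$ annihilate singlet pairs in the constriction. We decouple the attraction with pairing fields $\Delta_i$, whose real and imaginary parts form a vector $X$. Each frozen $X$ has a free energy $F(X)$ and a Bogoliubov–de Gennes scattering matrix $S(\epsilon,X)$.

Instead of taking $X$ to be static, we require only that it be slow compared with $1/T$ and with the quasiparticle dwell time. We also neglect particle–hole asymmetry. The linear conductances are then (Supplementary Material, Sec. 1)

$$G_n=\min_{v}\ \frac14\int d\epsilon\,(-n_F')\,\Big\langle\big\|\,v\cdot\nabla S+i[\Lambda,S]\,\big\|^2\Big\rangle,\qquad \nabla\cdot\big(v\,e^{-F/T}\big)=0,\tag{2}$$

$$G_s=\frac14\int d\epsilon\,(-n_F')\,\Big\langle\big\|[\Lambda_s,S]\big\|^2\Big\rangle .\tag{3}$$

Here $n_F$ is the Fermi function, $\|A\|^2={\rm Tr}A^\dagger A$, and $\langle\cdot\rangle$ is the average with weight $e^{-F/T}$. On the left and right channels $\Lambda=\pm\tau_z/2$ and $\Lambda_s=\pm1/2$, with $\tau$ the Nambu matrices. The minimum runs over flows $v(X)$ that preserve the thermal distribution. Under a bias, the order parameter drifts along the flow that dissipates least.

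A spin bias causes no such drift, so $G_s$ is the thermal average of its static value. We call the wire *single-mode* if the two halves of the system are joined by one hopping term. The Nambu transmission matrix then has rank at most two, and Eq. (3) gives $G_s\le1$.

The anomalous part of $G_n$ comes from the reflected channels. We denote their contribution by $G_p$. It is Eq. (2) with $S$ evaluated for a cut wire, while $F$ retains the coupling across the wire. The open channel changes the result by an amount of order one, so $G_n\simeq G_p$ when the anomaly is large.

For a single rigid condensate, the only allowed flow is a uniform rotation of its phase. Equation (2) then gives

$$G_A=\frac{2g_Lg_R}{g_L+g_R},\qquad g_j=\int d\epsilon\,(-n_F')\,{\rm Tr}\,r_{hp,j}^\dagger r_{hp,j},\tag{4}$$

where $r_{hp,j}$ is the Andreev reflection matrix of interface $j$. This is the mechanism of Ref. [6], with the interface conductances $2g_j$ added in series [11].

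We now release the relative phase. Let each interface have $N$ reflected channels and one pairing field with $\lambda_j\propto1/N$, and let $T$ lie below the mean-field transition. As $N\to\infty$ the amplitudes freeze and the phases become slow, so that the slowness assumption becomes exact (Sec. 2). The result is

$$G_n=G_A\,\Phi[Z],\qquad \Phi[Z]=1-\frac{1}{\overline{Z}\ \overline{Z^{-1}}},\tag{5}$$

with relative corrections of order $1/N$, up to logarithms. Here $Z(\varphi)$ is the equilibrium partition function at a fixed phase difference $\varphi$ between the interfaces, and the bar is the uniform average over $\varphi$. The wire enters only through $Z$. It may be strongly interacting, provided that it relaxes in a finite time.

The function $\Phi$ is familiar from diffusion in a periodic potential [12] and from overdamped Josephson junctions [13,14]. In the present problem the reflected channels both feed the junction and damp it. Since $G_A\propto N$ and $\Phi$ is independent of $N$, the anomaly can be arbitrarily large, yet it remains a fixed fraction of the static value.

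For a single-mode wire this fraction has a universal ceiling. Let each half have any real single-particle Hamiltonian, and any pairing profile of uniform phase with modulus at most $\Delta_0$. With $y=\Delta_0/T$, we prove in Sec. 3 that

$$\Phi\le\Phi_*(y)\equiv\Phi\Big[\cosh^2\!\Big(\frac y2\cos\frac\varphi2\Big)\Big]\le\frac{y^4}{128}.\tag{6}$$

A short ballistic contact between long, uniformly paired interfaces attains $\Phi_*$. The limiting forms are

$$\Phi_*\simeq\frac{y^4}{128}\quad(y\ll1),\qquad 1-\Phi_*\simeq\sqrt{\frac{\pi^3}{2}}\;y^{3/2}e^{-y}\quad(y\gg1).\tag{7}$$

The static theory is thus recovered for $\Delta_0\gg T$. At $\Delta_0=2T$ it is too large by at least a factor of eight, whatever the shape of the constriction. Near the mean-field transition $G_A\propto\Delta_0^2$ and $\Phi\propto\Delta_0^4$. The anomaly therefore sets in as $(T_c-T)^3$, whereas the static theory gives $T_c-T$.

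Strong pairing inside the wire weakens this ceiling but does not remove it. Suppose that one interface, with pairing at most $\Delta_0$, is attached by a single hopping $t_0$ to an arbitrary interacting system. Then

$$\Phi\le\frac{(y\mathcal L)^2}{4},\qquad \mathcal L=2\pi T\sum_{n\ge0}\frac{t_0^2}{\omega_n(\omega_n^2+t_0^2)},\tag{8}$$

where $\omega_n=(2n+1)\pi T$. For $t_0\gg T$, $\mathcal L=\ln(t_0/T)+O(1)$.

We turn to the vicinity of the transition, where the amplitudes fluctuate too. For weak pairing, $r_{hp}$ is linear in the pairing fields. We choose complex coordinates $\psi_l$ on each side such that the frozen value of $g_j$ is $\sum_{l\in j}|\psi_l|^2$. A mode with $\langle|\psi_l|^2\rangle\gg1$ is slow, since it relaxes at a rate of order $T/\langle|\psi_l|^2\rangle$. Equation (2) becomes

$$G_p=\tfrac12\min_\zeta\langle|\zeta|^2\rangle,\qquad \nabla\cdot\big[(\zeta-i\sigma\psi)\,e^{-F/T}\big]=0,\tag{9}$$

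with $\sigma=\pm1$ on the left and right. From here on, $G_A$ is evaluated with the thermal averages of $g_L$ and $g_R$.

For a Gaussian free energy $F/T=\psi^\dagger A\psi$, with $A$ real and with eigenvalues $E_m>0$, the minimum is (Sec. 4)

$$G_p=\frac14\sum_{m,n}\sigma_{mn}^2\,\frac{(E_m-E_n)^2}{E_mE_n(E_m+E_n)}.\tag{10}$$

For a weak link this is the classical Aslamazov–Larkin tunneling conductance underlying Refs. [7,10]. When one mode softens, $E_1\to0$, it approaches $(1-\sigma_{11}^2)/2E_1$, which is the Andreev conductance (4) of that mode. The two explanations of the experiment thus describe the same process: the Aslamazov–Larkin current is multichannel Andreev reflection from a fluctuating pair field.

The Gaussian result diverges at the transition, but Eq. (9) can be controlled there. Take one mode per interface, with

$$F/T=W_L(|\psi_L|^2)+W_R(|\psi_R|^2)-K\,{\rm Re}\,\psi_L^*\psi_R .\tag{11}$$

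The functions $W_j$ are smooth and convex, and the weight $e^{-F/T}$ is normalizable. This includes the Ginzburg–Landau potential on either side of the transition. Define the coherence

$$C=\frac{{\rm Re}\langle\psi_L^*\psi_R\rangle}{\sqrt{\langle|\psi_L|^2\rangle\langle|\psi_R|^2\rangle}} .$$

In Secs. 4 and 5 we prove that, for all $W_L$, $W_R$ and $K$,

$$G_AC^2\ \le\ G_p\ \le\ G_A\min\Big(1,\ \frac8\pi\,C^2\Big).\tag{12}$$

The lower bound is an equality in the Gaussian regime, and the bounds meet as $C\to1$. For rigid amplitudes and a weak link, Eq. (5) gives $G_p\simeq2G_AC^2$, so the best upper constant lies between $2$ and $8/\pi\approx2.55$. Equation (12) fixes the dc conductance by equilibrium averages alone, to within this factor, even where neither the static nor the Gaussian approximation applies.

These results can be tested by varying the wire at fixed interfaces. With $k$ identical, independent open modes, $Z$ is replaced by $Z^k$. For $ky^2\ll1$ the excess conductance then grows as $k^2$, and it vanishes at pinch-off. For $y\gg1$ the plateaus merge near $G_A$. A second test uses the bias $\delta\mu$. In the regime of Eq. (5), $\varphi$ is an overdamped Josephson phase with friction $G_A/4\pi$ and driving force $G_A\delta\mu/2\pi$. The current should therefore pass through the Ivanchenko–Zil'berman maximum [13], at a bias that scales as $1/G_A$.

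Equations (2) and (5) rest on an asymptotic expansion in the slowness of the order parameter. The bounds (6), (8) and (12) involve no further approximation within the stated models. These models replace the continuous pairing profile of Ref. [6] by one field per interface. At the measured $G_n\approx4$, corrections of order one are appreciable, and we have not attempted a fit. We also do not know whether $8/\pi$ can be lowered to $2$.

*Conclusion –* The anomalous conductance of an ultracold wire is an Andreev conductance weighted by the phase coherence across the wire. We have found the weight exactly in the many-channel limit, determined its largest value for a single mode, and bounded it from both sides through the critical region. The static and Gaussian theories are limits of this description.

## Supplementary Material

### 1. Slow dynamics and the minimum principle

A gauge transformation trades the bias for a lead phase $\chi$ with $\dot\chi=\delta\mu$, so that $S\to e^{i\chi\Lambda}Se^{-i\chi\Lambda}$. The free energy does not depend on $\chi$. The force needed to drive $\chi$ is the total current $I=G_n\delta\mu/\pi$.

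We use the following result of adiabatic scattering theory [15]. Let the scattering matrix of free fermions in equilibrium depend on slow coordinates $X^A$. The fermions then exert a force $-\partial_AF-\eta_{AB}\dot X^B$, a white noise with correlator $2T\eta_{AB}$, and an antisymmetric velocity-dependent force, where

$$\eta_{AB}=\frac1{4\pi}\int d\epsilon\,(-n_F')\,{\rm Re\,Tr}\,\partial_AS^\dagger\partial_BS .\tag{S1}$$

These are the leading terms of the Keldysh action for the pairing fields and $\chi$. With particle–hole symmetry the antisymmetric force vanishes by Onsager's relation, because particle–hole conjugation times time reversal leaves $\Delta_i$ and $\chi$ unchanged.

The distribution $\rho(X)$ obeys $\partial_t\rho+\nabla\cdot(\rho u)=0$, where the local mean velocity $u$ and the current satisfy

$$\eta_{ij}u^j+\eta_{i\chi}\delta\mu=-\partial_i(F+T\ln\rho),\qquad I=\int dX\,\rho\,(\eta_{\chi j}u^j+\eta_{\chi\chi}\delta\mu).\tag{S2}$$

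This is the Smoluchowski equation for $(X,\chi)$, with $\dot\chi$ clamped by a large additional friction. At zero bias it relaxes to the Gibbs weight $w\propto e^{-F/T}$.

To first order in the bias, write $u=v\,\delta\mu$ and $F+T\ln\rho={\rm const}+U\delta\mu$. In the steady state

$$\nabla\cdot(wv)=0,\qquad \eta_{ij}v^j+\eta_{i\chi}=-\partial_iU .$$

Define $D[v]=\langle\eta_{ij}v^iv^j+2\eta_{i\chi}v^i+\eta_{\chi\chi}\rangle$. Every $\tilde v$ with $\nabla\cdot(w\tilde v)=0$ satisfies $\langle\tilde v\cdot\nabla U\rangle=0$, by partial integration. Choosing $\tilde v=v$ gives $I/\delta\mu=D[v]$. For general $\tilde v$ the cross term vanishes, so

$$D[\tilde v]-D[v]=\langle(\tilde v-v)\cdot\eta\,(\tilde v-v)\rangle\ge0 .$$

Hence $G_n=\pi\min D$, which is Eq. (2). Principles of this type are known for the effective diffusivity of reversible processes [16].

A spin bias replaces $\Lambda$ by $\Lambda_s$. A spin flip reverses this bias and leaves $X$ unchanged. Thus $\eta_{i\chi}=0$ and $v=0$, which gives Eq. (3).

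### 2. Many-channel limit

Cutting the wire changes $S$ by a matrix whose rank is independent of $N$, and so changes $\eta$ by $O(1)$. The Keldysh action consists of two interface terms proportional to $N$ and a wire term of order one. The interface terms pin the amplitudes at their mean-field values, with variance $O(1/N)$.

For the phases, rescale time by $N$ and their quantum components by $1/N$. A term with $p\ge1$ quantum components and $q$ time derivatives then scales as $N^{2-p-q}$ if it comes from an interface, and as $N^{1-p-q}$ if it comes from the wire. The finite relaxation time of the wire justifies its expansion in derivatives. Gauge invariance forbids an interface term with $(p,q)=(1,0)$.

Three terms survive as $N\to\infty$: the interface friction $(1,1)$, the interface noise $(2,0)$, and the equilibrium Josephson force $(1,0)$ of the wire. Equation (S2) therefore holds for the two phases, with $F=-T\ln Z(\varphi)$, whatever the interactions in the wire.

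Rotating the phase of interface $j$ changes its scattering matrix at the rate $i[\tau_z/2,S]$. The thermally weighted squared norm of this rate is $2g_j$. For phase velocities $v_L$ and $v_R$, the functional in Eq. (2) is thus

$$\tfrac12\big\langle g_L(v_L+1)^2+g_R(v_R-1)^2\big\rangle .$$

By convexity we may take $v_L$ and $v_R$ to depend on $\varphi$ only. Their common part is unconstrained. Minimizing over it leaves $G_A\langle(1-\nu)^2\rangle$, with $\nu=(v_R-v_L)/2$. Setting $\nu=0$ gives Eq. (4).

In general the constraint requires $\nu=c/Z$ with $c$ constant, and

$$\langle(1-\nu)^2\rangle=1-\frac{2c-c^2\,\overline{Z^{-1}}}{\overline Z}.$$

The minimum is at $c=1/\overline{Z^{-1}}$, which gives Eq. (5).

### 3. Ceiling for a single-mode wire

Consider one isolated half, with Hamiltonian $\mathcal H=H_0\tau_z+\Delta\tau_x$, where $H_0$ is real and $0\le\Delta\le\Delta_0$. Let $\mathcal R=(i\omega-\mathcal H)^{-1}$ with $\omega>0$. Since $\mathcal R^T=\mathcal R$ and $\tau_y\mathcal R\tau_y=-\mathcal R^\dagger$, its block on the contact site is

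$$\mathcal G=-i\gamma_0+\gamma_z\tau_z+\gamma_x\tau_x,$$

with real coefficients. We have the identities

$$\mathcal R^\dagger-\mathcal R=2i\omega\,\mathcal R^\dagger\mathcal R,\qquad \tau_x\mathcal R+\mathcal R^\dagger\tau_x=-2\mathcal R^\dagger\Delta\mathcal R .$$

Taking their Nambu traces on the contact site gives

$$0\le-\gamma_x\le\frac{\Delta_0}{\omega}\,\gamma_0,\qquad \gamma_0\le\frac1\omega .\tag{S3}$$

Now join two halves, the second denoted by primes, by a hopping $t_0$ at phase difference $\varphi$. Then $Z\propto\prod_{n\ge0}\mathcal D(\omega_n,\varphi)^2$, with

$$\mathcal D=\det(1-t_0^2\tau_z\mathcal G\tau_z\mathcal G')=1+t_0^4dd'+2t_0^2(\gamma_0\gamma_0'-\gamma_z\gamma_z'+\gamma_x\gamma_x'\cos\varphi)$$

and $d=\gamma_0^2+\gamma_z^2+\gamma_x^2$. By the Cauchy–Schwarz inequality,

$$1+t_0^4dd'\ge2t_0^2\sqrt{dd'}\ge2t_0^2(\gamma_0\gamma_0'+\gamma_z\gamma_z'+\gamma_x\gamma_x').$$

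Thus $\mathcal D(\pi)\ge4t_0^2\gamma_0\gamma_0'$. With $s=\sin^2(\varphi/2)$, Eq. (S3) yields

$$Z\propto\prod_{n\ge0}(1-\mathcal T_ns)^2,\qquad 0\le\mathcal T_n=\frac{4t_0^2\gamma_x\gamma_x'}{\mathcal D(\pi)+4t_0^2\gamma_x\gamma_x'}\le\mathcal T_n^*\equiv\frac{\Delta_0^2}{\omega_n^2+\Delta_0^2}.\tag{S4}$$

The product form is the one-channel case of Akhmerov's representation [17]. The values $\mathcal T_n^*$ are those of a short ballistic junction [18]. They are attained for identical wide-band halves with a uniform gap and $t_0^2d=1$. The corresponding product is $Z_*\propto\cosh^2[(y/2)\cos(\varphi/2)]$.

We next need a comparison: if $Z_0$ and $Z_1/Z_0$ are positive and nonincreasing in $s$, then $\Phi[Z_0]\le\Phi[Z_1]$. To prove it, put $f=\ln(Z_1/Z_0)$ and $Z_\theta=Z_0e^{\theta f}$ for $0\le\theta\le1$. Then

$$\partial_\theta\ln\Big(\overline{Z_\theta}\ \overline{Z_\theta^{-1}}\Big)=\frac{\overline{fZ_\theta}}{\overline{Z_\theta}}-\frac{\overline{fZ_\theta^{-1}}}{\overline{Z_\theta^{-1}}}\ge0 ,$$

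because Chebyshev's inequality for monotone functions places $\overline f$ between the two ratios.

Comparing $Z$ with $Z_*$ gives $\Phi\le\Phi_*$. Further, $-\partial_s\ln Z_*\le2\Delta_0^2\sum_{n\ge0}\omega_n^{-2}=y^2/4$, so we may compare $Z_*$ with $e^{-y^2s/4}$. Using the Bessel function bound $I_0(k)\le e^{k^2/4}$, we find

$$\Phi_*\le1-I_0(y^2/8)^{-2}\le y^4/128 .$$

For small $y$, $\ln Z_*\simeq{\rm const}+(y^2/8)\cos\varphi$. For large $y$, normalize $Z_*=1+\cosh[y\cos(\varphi/2)]$, so that $\overline{Z_*}=1+I_0(y)$ and $\overline{Z_*^{-1}}\simeq2/\pi y$. These forms give Eq. (7).

Finally, attach one half to a site of an arbitrary interacting system. Integrating out that half gives the site a self-energy $\Sigma=t_0^2\tau_z\mathcal G\tau_z$, with $\partial_\varphi\Sigma=\pm t_0^2\gamma_x\tau_y$. In terms of the exact Green function $\mathcal G_w$ of the site,

$$\partial_\varphi F=T\sum_{n\in\mathbb Z}{\rm Tr}\,(\partial_\varphi\Sigma\;\mathcal G_w).$$

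Write $\mathcal G_w^{-1}=i\omega-\Sigma-\Sigma'$. The remainder $\Sigma'$ is causal, with ${\rm Im}\,\Sigma'\le0$ for $\omega>0$. Indeed, up to a Hermitian constant it is a block of the resolvent of the Liouvillian, with the site and the free half projected out. The Liouvillian is self-adjoint in the inner product $\langle\{A^\dagger,B\}\rangle$.

Hence ${\rm Im}\,\mathcal G_w^{-1}\ge\Gamma\equiv\omega+t_0^2\gamma_0$. Equivalently, $\mathcal G_w+i/2\Gamma$ has operator norm at most $1/2\Gamma$. It follows that $|{\rm Tr}\,\tau_y\mathcal G_w|\le1/\Gamma$, and Eq. (S3) gives $|\partial_\varphi F|\le\Delta_0\mathcal L/\pi$.

The range of $\ln Z$ therefore has length at most $y\mathcal L$. Hoeffding's lemma, $\ln\overline{e^f}\le\overline f+(\max f-\min f)^2/8$, applied to $f=\pm\ln Z$, gives

$$\Phi\le\ln\big(\overline Z\ \overline{Z^{-1}}\big)\le(y\mathcal L)^2/4 .$$

This is Eq. (8).

### 4. Weak pairing: lower bound and Gaussian regime

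To first order in the pairing fields, the bias term $i[\Lambda,S]$ acts as the rotation $\xi=i\sigma\psi$. The thermally weighted squared norm of a variation of $S$ is $2|\delta\psi|^2$. Setting $\zeta=v+\xi$ in Eq. (2) gives Eq. (9).

For any function $U$, an admissible $\zeta$ satisfies $\langle\zeta\cdot\nabla U\rangle=\langle\xi\cdot\nabla U\rangle$. The Cauchy–Schwarz inequality gives

$$G_p\ge\frac{\langle\xi\cdot\nabla U\rangle^2}{2\langle|\nabla U|^2\rangle},\tag{S5}$$

with equality if $\nabla U$ is itself admissible.

For the model (11), choose $U={\rm Im}\,\psi_L^*\psi_R$. Then $\xi\cdot\nabla U=-2\,{\rm Re}\,\psi_L^*\psi_R$ and $|\nabla U|^2=|\psi_L|^2+|\psi_R|^2$. This proves $G_p\ge G_AC^2$. The optimal uniform rotation of both phases gives $G_p\le G_A$.

For a Gaussian weight, take $\zeta=Y\psi$ with $Y$ Hermitian, which is a gradient. It is admissible if ${\rm Tr}\,Y=0$ and $\{A,Y\}=i[A,\sigma]$. Both conditions hold for

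$$Y_{mn}=i\sigma_{mn}\frac{E_m-E_n}{E_m+E_n}.$$

Thus $G_p=\frac12\sum_{mn}|Y_{mn}|^2/E_n$, and symmetrizing gives Eq. (10). For two modes, $\psi^\dagger Y\psi$ is proportional to ${\rm Im}\,\psi_L^*\psi_R$, so $G_p=G_AC^2$.

As $E_1\to0$, the terms with one index equal to $1$ dominate Eq. (10), and $\sum_{n\ne1}\sigma_{1n}^2=1-\sigma_{11}^2$. Since $g_{L,R}\simeq(1\pm\sigma_{11})/2E_1$, the limit coincides with Eq. (4).

### 5. Upper bound through the critical region

We first treat one condensate in a field. Write $a=r(\cos\theta,\sin\theta)$ and $x=r^2$. Take the weight $w=p(x)e^{Ba_1}$, with $p$ log-concave and $B>0$, and let $M=\langle a_1\rangle$.

**Lemma.** There is a vector field $\zeta$ with $\nabla\cdot(w\zeta)=\nabla\cdot(w\,r\hat\theta)$ and $\langle|\zeta|^2\rangle\le2M^2$.

*Proof.* Bessel functions have argument $k=Br$, $m=I_1/I_0$, and primes denote $d/dx$. The distribution of $x$ is proportional to $pI_0$, and $M=\langle rm\rangle$. Try

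$$\zeta=\alpha(x)\,\hat e_2+\frac{\beta(x)}{m}\Big(1-\frac{e^{-k\cos\theta}}{I_0}\Big)\hat\theta,\qquad \alpha+\beta=M .$$

The two divergences are

$$\nabla\cdot(w\zeta)=\Big[2(p\alpha)'-\frac{Bp\beta}{rm}\Big]a_2e^{Ba_1},\qquad \nabla\cdot(wr\hat\theta)=-Bp\,a_2e^{Ba_1}.$$

Since $(rI_1)'=BI_0/2$, they agree if

$$\frac2B\,p\,\alpha\,rI_1=\int_0^xp\,(MI_0-rI_1)\,dx .\tag{S6}$$

We take this as the definition of $\alpha$. The integrand changes sign once, from positive to negative, and its full integral vanishes. Hence $\alpha\ge0$.

Next put $c=B/2M$ and $p=e^{-cx}\tilde p$, where $\tilde p$ is again log-concave. Note that

$$(e^{-cx}rI_1)'=c\,e^{-cx}(MI_0-rI_1).$$

After a partial integration, the right side of Eq. (S6) equals $[\,p\,rI_1-E(x)]/c$, where

$$E(x)=\int_0^x\tilde p\,'\,e^{-cx}\,rI_1\,dx .$$

We have $E(0)=E(\infty)=0$, and $\tilde p\,'$ can change sign only from positive to negative. Thus $E\ge0$, which gives $\alpha\le M$. Consequently $0\le\beta\le M$.

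At fixed $r$, the angular average of $|\zeta|^2$ with weight $e^{k\cos\theta}$ is

$$\alpha^2+2\alpha\beta+\beta^2\,\frac{I_0^2-1}{I_1^2}.$$

Now $I_0^2-1\le2I_1^2$, since both sides vanish at $k=0$ and their $k$ derivatives are $2I_0I_1$ and $2I_1(I_0+I_2)$. The average is therefore at most $(\alpha+\beta)^2+\beta^2\le2M^2$. ∎

We also need two monotonicity properties. First, $M$ increases with $B$, since its derivative is a variance. Second, $M/B$ is nonincreasing. Indeed, partial integration in $\theta$ gives $M/B=\langle a_2^2\rangle$. Log-concavity makes $p(x_2+a_2^2)/p(x_1+a_2^2)$ nonincreasing in $a_2^2$ for $x_2>x_1$. The conditional mean of $a_2^2$ is therefore nonincreasing in $|a_1|$. Raising $B$ shifts the distribution of $|a_1|$ upward through the factor $\cosh Ba_1$, so $\langle a_2^2\rangle$ cannot increase.

Return to Eq. (11), with $K>0$ without loss of generality. Regard $\psi_L$ and $\psi_R$ as real two-component vectors $a$ and $b$, and let $R=|b|$. At fixed $b$, the vector $a$ feels a field $B=KR$ along $b$. The lemma provides a field $\zeta_a$ that moves only $a$ and has the same weighted divergence as the rotation of $a$. Its cost is

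$$c_a\equiv\langle|\zeta_a|^2\rangle\le2\langle M^2\rangle,\qquad\text{while}\qquad\langle a\cdot b\rangle=\langle RM\rangle .$$

Apply Chebyshev's inequality to $M$ and $M/R$, with an additional weight $R$, and then to $M$ and $R$:

$$\langle M^2\rangle\langle R\rangle\le\langle RM\rangle\langle M\rangle,\qquad \langle M\rangle\langle R\rangle\le\langle RM\rangle .$$

Together these give $\langle M^2\rangle\le\langle a\cdot b\rangle^2/\langle R\rangle^2$.

The density of $z=R^2$ is log-concave, because its logarithmic derivative $-W_R'(z)+K^2M/2B$ is nonincreasing. For a log-concave density on $(0,\infty)$, the ratio $\langle z^q\rangle/\Gamma(q+1)$ is log-concave in $q\ge0$ [19]. Taking $q=0,\frac12,1$ gives $\langle R\rangle^2\ge(\pi/4)\langle R^2\rangle$. Therefore

$$c_a\le\frac8\pi\,\frac{\langle a\cdot b\rangle^2}{\langle|b|^2\rangle},\qquad c_b\le\frac8\pi\,\frac{\langle a\cdot b\rangle^2}{\langle|a|^2\rangle}.\tag{S7}$$

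Here $c_b$ is the cost of the analogous field $\zeta_b$ for the opposite rotation of $b$.

The full weight is invariant under a common rotation of $a$ and $b$. The rotation of $a$ and the opposite rotation of $b$ thus have equal weighted divergences, and their sum is $\xi$. It follows that $\zeta=2\kappa\zeta_a+2(1-\kappa)\zeta_b$ is admissible in Eq. (9) for every constant $\kappa$. The two parts are orthogonal, and minimizing over $\kappa$ gives

$$G_p\le\frac{2c_ac_b}{c_a+c_b}\le\frac8\pi\,\frac{2\langle a\cdot b\rangle^2}{\langle|a|^2\rangle+\langle|b|^2\rangle}=\frac8\pi\,G_AC^2 .$$

This completes the proof of Eq. (12).
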